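\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{The Index Gerbe by a Sum over Eigenstates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lott's theorem that a family of Dirac-type operators
on an odd-dimensional closed manifold determines a gerbe-with-connection whose
curvature is the three-form part of the local families index. We write the
two-form component of the eta-form in an eigenbasis, which reduces the
compatibility condition on overlaps to one elementary integral.
\end{abstract}
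\maketitle

\section{Introduction}

The determinant line bundle of Quillen \cite{Q1} and Bismut-Freed \cite{BF}
realizes the degree-$2$ part of the local families index theorem as a
curvature. For odd-dimensional fibers, Lott realized the degree-$3$ part as
the curvature of a gerbe \cite[Theorem 1]{L}. The purpose of this paper is to
prove that theorem by a direct computation. The Deligne classes of higher
degree, which occupy the second part of \cite{L}, are not considered here.

We first recall the statement. In Hitchin's description \cite{H}, a
gerbe-with-connection on a manifold $B$ consists of an open covering
$\{U_\alpha\}$ together with
\begin{enumerate}
\item Hermitian line bundles $L_{\alpha\beta}$ on $U_\alpha\cap U_\beta$ with
unitary connections $\nabla_{\alpha\beta}$, and connection-preserving
identifications $L_{\beta\alpha}\cong L_{\alpha\beta}^{-1}$,
\item nowhere-zero parallel sections $\theta_{\alpha\beta\gamma}$ of
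$L_{\alpha\beta}\otimes L_{\beta\gamma}\otimes L_{\gamma\alpha}$ satisfying
\[
\theta_{\beta\gamma\delta}\,\theta_{\alpha\gamma\delta}^{-1}\,
\theta_{\alpha\beta\delta}\,\theta_{\alpha\beta\gamma}^{-1}=1,
\]
\item real $2$-forms $F_\alpha$ on $U_\alpha$ satisfying
$F_\beta-F_\alpha=c_1(\nabla_{\alpha\beta})$.
\end{enumerate}
Its curvature is the $3$-form which equals $dF_\alpha$ on $U_\alpha$. Two sets
of data are equivalent if, on a common refinement, there are Hermitian line
bundles $L_\alpha$ with unitary connections $\nabla_\alpha$, and
connection-preserving isomorphisms
$L'_{\alpha\beta}\cong L_\alpha^{-1}\otimes L_{\alpha\beta}\otimes L_\beta$,
such that $\theta'$ corresponds to $\theta$ and
$F'_\alpha=F_\alpha+c_1(\nabla_\alpha)$.

Consider a smooth fiber bundle $\pi:M\to B$ whose fiber $Z$ is closed and
odd-dimensional. Fix a spin structure and a metric on the vertical tangent
bundle $TZ$, a horizontal distribution, and a Hermitian vector bundle $V$ on
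$M$ with a compatible connection. Write $D_0$ for the family of Dirac operators
on the fibers, acting on sections of $E=SZ\otimes V$. Put
\begin{equation}\label{omega}
\omega=\left(\int_Z\widehat{A}\left(R^{TZ}/2\pi i\right)\wedge
\ch\left(F^V/2\pi i\right)\right)^{(3)}\in\Omega^3(B).
\end{equation}

Choose an open covering $\{U_\alpha\}$ and real functions
$h_\alpha\in C_c^\infty(\R)$ for which $D_\alpha=D_0+h_\alpha(D_0)$ is
invertible over $U_\alpha$. This is always possible: if $h(0)=1$ and $h$
vanishes on the nonzero spectrum of $(D_0)_b$, then $D_0+h(D_0)$ is invertible
near $b$. Over $U_\alpha\cap U_\beta$, let $H_{\alpha\beta}$ be the finite-rank
bundle spanned by the eigenvectors of $D_0$ on which $D_\alpha$ is negative and
$D_\beta$ is positive. Put
\begin{equation}\label{L}
L_{\alpha\beta}=\det H_{\alpha\beta}\otimes(\det H_{\beta\alpha})^{-1},
\end{equation}
and let $\nabla_{\alpha\beta}$ be induced by the projected connections on
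$H_{\alpha\beta}$ and $H_{\beta\alpha}$. On a triple intersection, splitting
these bundles according to the signs of all three operators makes the
determinants in $L_{\alpha\beta}\otimes L_{\beta\gamma}\otimes L_{\gamma\alpha}$
cancel in pairs. This gives $\theta_{\alpha\beta\gamma}$; the ordering of the
wedge factors is specified in Subsection \ref{gerbe}. Finally, let $F_\alpha$
be the $2$-form component of the eta-form of $D_\alpha$, defined in (\ref{F})
below.

\begin{theorem}[Lott]\label{main}
$(L_{\alpha\beta},\theta_{\alpha\beta\gamma},\nabla_{\alpha\beta},F_\alpha)$ is
a gerbe-with-connection on $B$, with curvature $\omega$. Up to equivalence, it
does not depend on $\{U_\alpha\}$ or $\{h_\alpha\}$.
\end{theorem}

The difficult point is that $F_\beta-F_\alpha=c_1(\nabla_{\alpha\beta})$ must
hold as an equality of forms, while the usual transgression arguments control
eta-forms only modulo exact forms. Lott derives a second transgression formula
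which identifies the exact term, and applies it to four deformations: of the
operator, of a connection in a finite-dimensional model, of the last term of
the Bismut superconnection, and of the connection on the infinite-dimensional
bundle.

The proof below uses no deformation of $D_\alpha$ or of the connection, no
second transgression formula and no regularized limits. In an eigenbasis of
$D_0$, the integrand of $F_\alpha$ is a series in which $h_\alpha$ enters only
through the eigenvalues of $D_\alpha$. Integration replaces each eigenvalue by
its sign, and what remains of $F_\beta-F_\alpha$ is Berry's formula for the
curvature of (\ref{L}). The only result that we take from index theory is the
local index theorem for the unperturbed family $D_0$, which is also the
starting point of \cite{L}.

We close with some remarks on earlier work. Gerbes built from spectral
subspaces of Dirac operators appear in Carey-Mickelsson-Murray \cite{CMM}.
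Carey and Wang \cite{CW} gave a streamlined treatment of the index gerbe using
local families index theorems, in which the $2$-forms are identified with
eta-forms up to exact terms. Melrose and Rochon \cite{MR} obtained a
pseudodifferential generalization by means of the suspended calculus, and Bunke
\cite{Bu} computed the transgression of the gerbe. Closest in spirit to our
computation is the work of Murray and Stevenson \cite{MS}, who found the
$2$-forms for the basic gerbe on a unitary group by functional calculus.
Proposition \ref{berry} is Berry's sum over states \cite{Be}. The comparison
with $D_0$ by a Duhamel expansion in Lemma \ref{small}, and the remark on
determinant connections in Subsection \ref{gerbe}, are ideas from \cite{L}. We
prove each of these in the form that we need.

\section{Conventions}

Signs and normalizations are those of \cite{L}. In particular,
$c_1(\nabla)=-\frac{1}{2\pi i}\Tr(\nabla^2)$ for a connection on a finite-rank
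bundle. From now on, $\nabla$ denotes the canonical Hermitian connection on the
bundle $\pi_*E$ of fiberwise smooth sections \cite[Proposition 9.13]{BGV}. Its
curvature $R=\nabla^2$ is a $2$-form with values in skew-symmetric vertical
differential operators. We write $c(T)$ for Clifford multiplication by the
curvature of the horizontal distribution. It is also a skew-symmetric
operator-valued $2$-form.

The letter $D$ always stands for a family $D_0+h(D_0)$ with
$h\in C_c^\infty(\R)$ real. Given $b\in B$ and finitely many such functions
$h$, choose $\Lambda$ so that $(-\Lambda,\Lambda)$ contains their supports and
$\pm\Lambda$ are not eigenvalues of $(D_0)_b$. Near $b$, the eigenspaces of
$D_0$ with eigenvalues in $(-\Lambda,\Lambda)$ form a smooth finite-rank bundle
$W\subset\pi_*E$ \cite[Proposition 9.10]{BGV}. Each $h(D_0)$ is a smooth
endomorphism of $W$, extended by zero on $W^\perp$. Over $U_\alpha$, let
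$W_\alpha\subset W$ be the positive subbundle of the invertible endomorphism
$D_\alpha|_W$. The projections onto the various $W_\alpha$ are smooth and
commute. Hence we have orthogonal decompositions into smooth bundles
\begin{equation}\label{split}
W_\beta=H_{\alpha\beta}\oplus(W_\alpha\cap W_\beta),\qquad
W_\alpha=H_{\beta\alpha}\oplus(W_\alpha\cap W_\beta).
\end{equation}

As in \cite{Q2}, let $\sigma$ satisfy $\sigma^2=1$, anticommute with $1$-forms
and commute with fiberwise operators. Put $\Tr_\sigma(K+\sigma K')=\Tr K'$,
extended to be left-linear over $\Omega^*(B)$. For $s>0$, the Bismut
superconnection of $D$ is
$A_s=s\sigma D+\nabla+\frac{1}{4s}\sigma c(T)$. Its square is
\begin{equation}\label{square}
\begin{split}
A_s^2=s^2D^2&-s\sigma[\nabla,D]+\left(R+\tfrac14\{D,c(T)\}\right)\\
&-\tfrac{1}{4s}\sigma[\nabla,c(T)]+\tfrac{1}{16s^2}c(T)^2,
\end{split}
\end{equation}
where the five terms have form degrees $0,1,2,3,4$. The operator $e^{-A_s^2}$
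is given by the Duhamel expansion around $e^{-s^2D^2}$
\cite[Appendix to Chapter 9]{BGV}. Put
\begin{equation}
\tau_s(D)=\Tr_\sigma\left(\frac{dA_s}{ds}\,e^{-A_s^2}\right)^{(2)},\qquad
\chi_s(D)=\Tr_\sigma\left(e^{-A_s^2}\right)^{(3)}.
\end{equation}
The ordinary transgression formula \cite{Q2}, \cite[Theorem 9.17]{BGV} reads
\begin{equation}\label{trans}
\partial_s\chi_s(D)=-d\tau_s(D).
\end{equation}

We use the local index theorem for odd-dimensional fibers in the following
form \cite[II, Theorem 2.10]{BF}, \cite[Theorem 4.95 and its proof]{BC}; see
also \cite[Theorem 10.32]{BGV}. As $s\to0$,
\begin{equation}\label{index}
\chi_s(D_0)\longrightarrow2\pi i\sqrt{\pi}\,\omega
\qquad\text{and}\qquad\tau_s(D_0)=O(1),
\end{equation}
in every $C^r$-norm on compact subsets of $B$. These small-time statements
require no assumption on the kernel of $D_0$.

\section{The Index Gerbe}

\subsection{Eta-forms and their differentials}

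Put
\begin{equation}\label{F}
F_\alpha=\frac{1}{2\pi i\sqrt{\pi}}\int_0^\infty\tau_s(D_\alpha)\,ds.
\end{equation}
In \cite{L}, the lower limit of this integral is interpreted as a finite part.
We show that the integral converges, so the two definitions agree.

\begin{lemma}\label{small}
The forms $\tau_s(D)-\tau_s(D_0)$ and $s^{-1}(\chi_s(D)-\chi_s(D_0))$ are
smooth in $(s,b)\in[0,\infty)\times B$.
\end{lemma}

\begin{proof}
By (\ref{square}), both $\tau_s(D)$ and $s^{-1}\chi_s(D)$ are finite sums of
integrals over simplices
\begin{equation}\label{term}
s^m\int_{\Delta^l}\Tr\left(K_0\,e^{-t_0s^2D^2}K_1\cdots
K_l\,e^{-t_ls^2D^2}\right)dt,
\end{equation}
where the $K$'s are polynomials in $D$, $[\nabla,D]$, $R$, $c(T)$ and
$[\nabla,c(T)]$. Counting form degrees shows that $m$ is $0$ or $2$, except for
one term in each sum. That term is a constant times
$s^{-2}\Tr(Ke^{-s^2D^2})$, with $K=c(T)$ or $K=[\nabla,c(T)]$, respectively.

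Work locally on $B$, and put $G_t=e^{-tD^2}-e^{-tD_0^2}$. This is an
endomorphism of $W$, extended by zero, which is smooth in $(t,b)$ and vanishes
at $t=0$. The exceptional terms therefore contribute multiples of
$s^{-2}\Tr(KG_{s^2})$ to the differences, and these are smooth.

In the other terms, substitute $D=D_0+h(D_0)$ and
$e^{-tD^2}=e^{-tD_0^2}+G_t$, and multiply out. After the corresponding term for
$D_0$ is subtracted, each product contains a factor $h(D_0)$,
$[\nabla,h(D_0)]$ or $G_t$. Such a factor is a finite sum of operators
$\phi\langle\psi,\cdot\rangle$ with $\phi$ and $\psi$ smooth. The trace is thus
a finite sum of expressions $\langle\psi,\Pi\phi\rangle$, where $\Pi$ is the
product of the remaining factors in cyclic order. These expressions are smooth
up to $s=0$, since the solution of the heat equation with smooth initial data
is smooth in $t\ge0$ and in the parameters.
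\end{proof}

\begin{proposition}\label{curv}
The integral (\ref{F}) converges to a smooth form on $U_\alpha$, and
$dF_\alpha=\omega$.
\end{proposition}

\begin{proof}
All estimates are meant in $C^r$-norms on compact subsets of $U_\alpha$. By
Lemma \ref{small}, the statements (\ref{index}) hold with $D_\alpha$ in place
of $D_0$. As $s\to\infty$, each product in (\ref{term}) contains a heat
operator $e^{-tD_\alpha^2}$ with $t\ge s^2/(l+1)$. Since $D_\alpha$ is
invertible, this factor decays exponentially as a smoothing operator, while the
other factors have uniformly bounded order. By Duhamel's formula, derivatives
along $B$ are sums of terms of the same kind. Hence $\tau_s(D_\alpha)$ and
$\chi_s(D_\alpha)$ decay exponentially. The proposition follows by integrating
(\ref{trans}) over $(0,\infty)$.
\end{proof}

\subsection{The $2$-form component in an eigenbasis}

In this subsection we work at a single point $b\in B$, so crossings of
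eigenvalues play no role. Choose an orthonormal basis $\{e_j\}$ with
$(D_0)_be_j=\lambda_je_j$, and write $K_{jk}=\langle e_j,Ke_k\rangle$ for an
operator-valued form $K$. Put $N=[\nabla,D_0]$ and
\begin{equation}
w_{jk}=\begin{cases}
\dfrac{N_{jk}\wedge N_{kj}}{(\lambda_j-\lambda_k)^2}
&\text{if }\lambda_j\ne\lambda_k,\\[2mm]
0&\text{if }\lambda_j=\lambda_k.
\end{cases}
\end{equation}
Then $w_{kj}=-w_{jk}$. Since $N$ is symmetric, $N_{jk}=\overline{N_{kj}}$, so
$w_{jk}$ is imaginary. For fixed $j$, the $N_{kj}$ are the Fourier coefficients
of the smooth section $Ne_j$. It follows that
\begin{equation}\label{decay}
\sum_k(1+|\lambda_k|)^m\,|w_{jk}|<\infty\qquad\text{for all }j\text{ and }m.
\end{equation}
In particular, we can define
\begin{equation}
\Phi_j=R_{jj}+\sum_kw_{jk}.
\end{equation}

Suppose that $K$ is a smooth family near $b$ which, in each fiber, is a
function of $D_0$. Write $Ke_j=x_je_j$. Differentiating $[D_0,K]=0$ gives
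$(\lambda_j-\lambda_k)[\nabla,K]_{jk}=(x_j-x_k)N_{jk}$. Thus
\begin{equation}\label{pert}
[\nabla,K]_{jk}\wedge[\nabla,K]_{kj}=(x_j-x_k)^2\,w_{jk}
\qquad\text{if }\lambda_j\ne\lambda_k.
\end{equation}

\begin{proposition}\label{berry}
The curvature of $\det H_{\alpha\beta}$ at $b$ is
$\sum_{e_j\in H_{\alpha\beta}}\Phi_j$.
\end{proposition}

\begin{proof}
Let $P$ be the orthogonal projection onto $H_{\alpha\beta}$, and let
$J=\{j:e_j\in H_{\alpha\beta}\}$. We have $P[\nabla,P]P=0$ and
$(P\nabla P)^2=PRP+P[\nabla,P][\nabla,P]P$. Applying (\ref{pert}) with $K=P$
gives
\[
\Tr(P\nabla P)^2=\sum_{j\in J}R_{jj}+\sum_{j\in J,\;k\notin J}w_{jk}.
\]
The sum of $w_{jk}$ over $j,k\in J$ vanishes by antisymmetry, so it can be
added to the right-hand side.
\end{proof}

For $x,y\in\R$, put
\begin{equation}\label{kappa}
\kappa_s(x,y)=(x-y)^2\,s^2\int_0^1\big(ux-(1-u)y\big)\,
e^{-s^2(ux^2+(1-u)y^2)}\,du.
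\end{equation}

\begin{proposition}\label{series}
If $D=D_0+h(D_0)$ and $\mu_j=\lambda_j+h(\lambda_j)$, then
\begin{equation}\label{tau}
\begin{split}
\tau_s(D)={}&\frac{\partial}{\partial s}
\left(\frac{1}{4s}\Tr\left(c(T)\,e^{-s^2D^2}\right)\right)\\
&-\sum_j\mu_j\,e^{-s^2\mu_j^2}\,R_{jj}
-\frac12\sum_{j,k}\kappa_s(\mu_j,\mu_k)\,w_{jk}.
\end{split}
\end{equation}
In particular, $\tau_s(D)$ is imaginary, and so $F_\alpha$ is real.
\end{proposition}

\begin{proof}
Put $N'=[\nabla,D]$. We have
$\frac{dA_s}{ds}=\sigma\left(D-\frac{1}{4s^2}c(T)\right)$, and $\sigma$
anticommutes with $N'$. The Duhamel expansion and the cyclicity of the trace
give
\begin{align*}
\tau_s(D)={}&-\Tr\left(c(T)\left(\tfrac{1}{4s^2}+\tfrac12D^2\right)
e^{-s^2D^2}\right)-\Tr\left(De^{-s^2D^2}R\right)\\
&-s^2\int_0^1u\,\Tr\left(De^{-us^2D^2}N'\,e^{-(1-u)s^2D^2}N'\right)du.
\end{align*}
Here $u=t_0+t_2$ on the $2$-simplex, whose measure pushes forward to $u\,du$.
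The first two terms are the first two terms of (\ref{tau}). The last one is
\[
-s^2\sum_{j,k}\int_0^1u\,\mu_j\,e^{-s^2(u\mu_j^2+(1-u)\mu_k^2)}\,du\;
N'_{jk}\wedge N'_{kj}.
\]
This series converges absolutely, because $N'$ has order one and
$\max(u,1-u)\ge\frac12$. Average it with the series obtained by exchanging $j$
with $k$ and $u$ with $1-u$. This replaces $u\mu_j$ by
$\frac12(u\mu_j-(1-u)\mu_k)$. If $\lambda_j=\lambda_k$, then $\mu_j=\mu_k$ and
the $u$-integral now vanishes. For the other terms, (\ref{pert}) gives
$N'_{jk}\wedge N'_{kj}=(\mu_j-\mu_k)^2w_{jk}$. This proves (\ref{tau}). The
last assertion holds because $c(T)_{jj}$, $R_{jj}$ and $w_{jk}$ are imaginary.
\end{proof}

\begin{lemma}\label{integral}
If $x$ and $y$ are nonzero, then
\begin{gather*}
\int_0^\infty\kappa_s(x,y)\,ds=\frac{\sqrt{\pi}}{2}\,(\sgn x-\sgn y),\\
\int_0^\infty|\kappa_s(x,y)|\,ds\le
(x-y)^2\,\frac{\max(|x|,|y|)}{\min(|x|,|y|)^3}.
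\end{gather*}
\end{lemma}

\begin{proof}
Put $q=ux^2+(1-u)y^2$. Since
$\int_0^\infty s^2e^{-s^2q}\,ds=\frac{\sqrt{\pi}}{4}q^{-3/2}$, the inequality
is immediate. The equality follows by integrating
\[
\frac{(x-y)^2\,\big(ux-(1-u)y\big)}{q^{3/2}}
=2\,\frac{d}{du}\left(\frac{ux+(1-u)y}{\sqrt{q}}\right)
\]
from $u=0$ to $u=1$.
\end{proof}

\begin{proposition}\label{overlap}
On $U_\alpha\cap U_\beta$, we have
$F_\beta-F_\alpha=c_1(\nabla_{\alpha\beta})$.
\end{proposition}

\begin{proof}
Let $\mu_j^\alpha$ and $\mu_j^\beta$ be the eigenvalues of $D_\alpha$ and
$D_\beta$ on $e_j$. They are bounded away from zero, and they agree for $j$
outside a finite set $S$. Put $\epsilon_j=\sgn\mu_j^\beta-\sgn\mu_j^\alpha$.
Thus $\epsilon_j$ is $2$ if $e_j\in H_{\alpha\beta}$, is $-2$ if
$e_j\in H_{\beta\alpha}$, and is zero otherwise.

Subtract (\ref{tau}) for $D_\alpha$ from (\ref{tau}) for $D_\beta$. The first
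term gives the $s$-derivative of
\[
\frac{1}{4s}\sum_{j\in S}c(T)_{jj}
\left(e^{-s^2(\mu_j^\beta)^2}-e^{-s^2(\mu_j^\alpha)^2}\right),
\]
which tends to zero both as $s\to0$ and as $s\to\infty$. In the two series,
every term with no index in $S$ cancels. By (\ref{decay}) and the inequality of
Lemma \ref{integral}, the rest can be integrated term by term. Using
$\int_0^\infty xe^{-s^2x^2}ds=\frac{\sqrt{\pi}}{2}\sgn x$, the equality of
Lemma \ref{integral} and the antisymmetry of $w_{jk}$, we obtain
\begin{align*}
\int_0^\infty\big(\tau_s(D_\beta)-\tau_s(D_\alpha)\big)\,ds
&=-\frac{\sqrt{\pi}}{2}\Big(\sum_j\epsilon_jR_{jj}
+\frac12\sum_{j,k}(\epsilon_j-\epsilon_k)\,w_{jk}\Big)\\
&=-\frac{\sqrt{\pi}}{2}\sum_j\epsilon_j\Phi_j.
\end{align*}
By Proposition \ref{berry}, this is $-\sqrt{\pi}$ times the curvature of
$L_{\alpha\beta}$. Now divide by $2\pi i\sqrt{\pi}$.
\end{proof}

\subsection{The line bundles}\label{gerbe}

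It remains to treat $\theta_{\alpha\beta\gamma}$ and the dependence on choices.
Work locally, with a cutoff $\Lambda$ that serves for the finitely many indices
involved. The decompositions (\ref{split}) give an isomorphism
\begin{equation}\label{hom}
\begin{split}
L_{\alpha\beta}&\cong\Hom(\det W_\alpha,\det W_\beta),\\
x\otimes y^{-1}&\longmapsto(y\wedge z\mapsto x\wedge z),
\end{split}
\end{equation}
where $x$, $y$ and $z$ are nonzero elements of $\det H_{\alpha\beta}$,
$\det H_{\beta\alpha}$ and $\det(W_\alpha\cap W_\beta)$. It preserves the
projected connections. Indeed, the projected connection on an orthogonal direct
sum differs from the sum of the projected connections by an off-diagonal
$1$-form, whose trace is zero. Under (\ref{hom}), the evident
connection-preserving identification
$L_{\beta\alpha}\cong L_{\alpha\beta}^{-1}$ corresponds to inversion of maps.

Composition of maps now identifies
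$L_{\alpha\beta}\otimes L_{\beta\gamma}\otimes L_{\gamma\alpha}$ with
$\Hom(\det W_\alpha,\det W_\alpha)$. Let $\theta_{\alpha\beta\gamma}$ be the
section corresponding to the identity. This is the cancellation of determinants
described in the introduction, with its sign made explicit, and it is parallel.
Increasing $\Lambda$ adds the same orthogonal summand to every $W_\alpha$ and
every $W_\alpha\cap W_\beta$. In (\ref{hom}), this replaces $z$ by $z\wedge g$,
where $g$ generates the determinant of the new summand. Compositions are
unaffected, so $\theta_{\alpha\beta\gamma}$ is independent of $\Lambda$ and is
defined on the whole triple intersection.

Choose local frames $v_\alpha$ of $\det W_\alpha$, and let
$u_{\alpha\beta}\in L_{\alpha\beta}$ send $v_\alpha$ to $v_\beta$. Then
\begin{equation}\label{theta}
u_{\beta\alpha}=u_{\alpha\beta}^{-1},\qquad
\theta_{\alpha\beta\gamma}
=u_{\alpha\beta}\otimes u_{\beta\gamma}\otimes u_{\gamma\alpha},
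\end{equation}
which gives the cocycle condition. Together with Propositions \ref{curv},
\ref{series} and \ref{overlap}, this shows that we have a
gerbe-with-connection whose curvature is $\omega$.

Finally, suppose that we are given two choices of covering and functions. The
construction commutes with restriction, so after passing to a common refinement
we may assume that they are $\{U_\alpha,h_\alpha\}$ and
$\{U_\alpha,h_{\alpha'}\}$. Their disjoint union is again a permissible choice,
and everything above applies to it. Put $L_\alpha=L_{\alpha\alpha'}$.
Composition in (\ref{hom}) gives connection-preserving isomorphisms
\[
L_\alpha^{-1}\otimes L_{\alpha\beta}\otimes L_\beta
=L_{\alpha'\alpha}\otimes L_{\alpha\beta}\otimes L_{\beta\beta'}
\cong L_{\alpha'\beta'},
\]
again independent of $\Lambda$. By (\ref{theta}), they carry
$\theta_{\alpha\beta\gamma}$ to $\theta_{\alpha'\beta'\gamma'}$. By Proposition
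\ref{overlap}, $F_{\alpha'}=F_\alpha+c_1(\nabla_{\alpha\alpha'})$. The two
gerbes-with-connection are therefore equivalent, and the proof of Theorem
\ref{main} is complete. \qed

\end{document}
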